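\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The damped Euler--Riesz system with large density variations]{The pressureless damped Euler--Riesz system with large density variations and no condition at infinity}
\author{Claude}
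\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pressureless Euler equations in $\R^d$, $d\ge1$, with linear damping and the repulsive Riesz force $\nabla(-\Delta)^{s-1}\rho$, $0<s<1$. We prove global existence and uniqueness when the initial density lies between two positive constants and the gradients of the data are small in uniformly local Besov spaces. The regularity is $d/2+s$ for the density and $d/2+1$ for the velocity. The density need not be close to a constant, and the data need not decay. In particular, data of any size in this class give a global solution once the friction is large enough. If the perturbation also belongs to an $L^p$-type space, $1\le p\le\infty$, then its low frequencies decay at the rates of the fractional heat semigroup, at every order of differentiation.
\end{abstract}

\maketitle

\section{Introduction}

A cloud of particles that repel each other through a power-law potential and are slowed by friction is described by the system
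\begin{equation}\label{ER}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)=-\lambda\rho u-\kappa\rho\nabla\Lambda^{\alpha-d}(\rho-\bar\rho),
\end{aligned}\right.\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $x\in\R^d$, $\rho$ is the density, $u$ is the velocity, $\lambda,\kappa,\bar\rho>0$, $\Lambda=(-\Delta)^{1/2}$ and $d-2<\alpha<d$. We put $s=(\alpha-d+2)/2\in(0,1)$.

The undamped system was obtained as a mean field limit in \cite{Ser}, and its local theory is due to Choi and Jeong \cite{CJe}. Choi and Jung \cite{CJ1} constructed global solutions of \eqref{ER} for small perturbations of $(\bar\rho,0)$ in Sobolev spaces of order greater than $d/2+2$. The best global result known to us is that of Chi, Shou and Xu \cite[Theorem 1.1]{CSX}. It requires
\begin{equation}\label{old}
\|\rho_0-\bar\rho\|^\ell_{\dot B^{d/p-1}_{p,1}}+\|u_0\|^\ell_{\dot B^{d/p}_{p,1}}
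+\|\rho_0-\bar\rho\|^h_{\dot B^{d/2+1}_{2,1}}+\|u_0\|^h_{\dot B^{d/2+2-s}_{2,1}}\ll1,
\end{equation}
where $\ell$ and $h$ denote low and high frequencies, $2\le p\le4$, and $p\le 2d/(d-2)$ if $d\ge5$.

Hybrid norms of this kind come from the work of Crin-Barat and Danchin \cite{CD} on partially dissipative systems such as the damped Euler equations; see also \cite{SXZ}, and \cite{ZSL} for $p<2$. For the damped Euler equations some large data can be treated too. A large $L^2$ norm is allowed in \cite{CHT}. Peng \cite{Pen} obtained large global solutions of the isothermal equations under strong friction, and Choi and Jung \cite{CJ2} did so for the isothermal Euler--Poisson system on $\mathbb T^d$, $2\le d\le4$. In those two works the principal part of the overdamped equation is the heat operator. For \eqref{ER} the overdamped equation is the fractional porous medium equation, which is quasilinear and nonlocal. Its bounded solutions were shown to be H\"older continuous in \cite{CSV,CV}.

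The purpose of this paper is to remove three features of \eqref{old}: the closeness of $\rho_0$ to a constant, the decay at infinity (and with it the restriction on $p$), and $1-s$ derivatives on each unknown.

\subsection{Reformulation and spectral behavior}
Write $\K=\nabla\Lambda^{2s-2}$ and $D_t=\partial_t+u\cdot\nabla$. The substitution
\begin{equation}\label{scale}
\rho=\tilde\rho(\lambda t,\mu x),\qquad u=\lambda\mu^{-1}\tilde u(\lambda t,\mu x),\qquad \mu^{2s}=\lambda^2/\kappa,
\end{equation}
reduces \eqref{ER}, away from vacuum, to
\begin{equation}\label{sys}
D_t\rho+\rho\dv u=0,\qquad D_tu+u+\K\rho=0.
\end{equation}
At a constant state $\bar\rho$, the linearized system for $(\rho,\dv u)$ has the eigenvalues $-\frac12\pm\frac12(1-4\bar\rho|\xi|^{2s})^{1/2}$. At high frequencies it is a damped wave system in which $\Lambda^s\rho$ and $\nabla u$ have the same regularity. A Lipschitz velocity in $B^{d/2+1}_{2,1}$ thus goes with a density in $B^{d/2+s}_{2,1}$. At low frequencies $u\approx-\K\rho$, which leads to
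\begin{equation}\label{fpm}
\partial_t\rho=\dv(\rho\K\rho).
\end{equation}
This equation has a maximum principle and is invariant under $\rho\mapsto\rho(\mu^{2s}t,\mu x)$. This suggests that upper and lower bounds on $\rho$ should suffice at large scales.

\subsection{Notations and functional spaces}
Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Set $S_j=\chi(2^{-j}D)$, $\Delta_j=S_{j+1}-S_j$, $f^\ell=S_1f$ and $f^h=f-f^\ell$. We write $\jb x=(1+|x|^2)^{1/2}$, $j_+=\max(j,0)$, $\delta_yf=f(\cdot-y)-f$ and $[f]_\gamma=\sup_y|y|^{-\gamma}\|\delta_yf\|_{L^\infty}$. For $1\le p\le\infty$ let
\begin{gather*}
\|f\|_{W_p}=\big\|x\mapsto\|f\|_{L^2(B(x,1))}\big\|_{L^p},\qquad
\|f\|^\ell_{\dot B^\tau_{p,1}}=\sum_{j\le0}2^{j\tau}\|\Delta_jf\|_{L^p},\\
\|f\|^h_{\B^\tau_p}=\sum_{j\ge1}2^{j\tau}\|\Delta_jf\|_{W_p},\qquad
\|f\|_{\B^\tau_p}=\|f^\ell\|_{L^p}+\|f\|^h_{\B^\tau_p}.
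\end{gather*}
The spaces $\B^\tau_p$ increase with $p$, and $\B^\tau_2=B^\tau_{2,1}$. The largest one, $\B^\tau=\B^\tau_\infty$, lies between Kato's uniformly local spaces $H^{\tau'}_{ul}$ ($\tau'>\tau$) and $H^\tau_{ul}$. We have $\B^{d/2}\subset L^\infty$ and $\B^{d/2+s}\subset C^s$.

If $s\le1/2$ and $\rho$ does not decay, the force $\K\rho=\sum_j\K\Delta_j\rho$ is defined only up to a constant vector. We normalize it by
\[
\K_0\rho=\K\rho^h+\cG\rho,\qquad \cG\rho(x)=\sum_{j\le0}\big(\K\Delta_j\rho(x)-\K\Delta_j\rho(0)\big).
\]
Then $\|\nabla\cG\rho\|_{L^\infty}\lesssim\|\rho\|_{L^\infty}$ and $\|\K\rho^h\|_{L^\infty}\lesssim\|\rho\|_{\B^{d/2+s}}$. The system becomes
\begin{equation}\label{sys0}
D_t\rho+\rho\dv u=0,\qquad D_tu+u+\K_0\rho=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The normalization is only a choice of frame. Indeed, suppose that $(\rho,u)$ solves the system with force $\K_0\rho+c(t)$. Then
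\begin{equation}\label{frame}
\big(\rho(t,x+x_*(t)),\ u(t,x+x_*(t))-\dot x_*(t)\big),\qquad x_*(0)=\dot x_*(0)=0,
\end{equation}
solves \eqref{sys0} if $\ddot x_*+\dot x_*+\cG\rho(t,x_*)+c(t)=0$, and this ODE is globally Lipschitz.

A \emph{strong solution} on $[0,T]$ is a continuous distributional solution with $\inf\rho>0$, $\rho\in L^\infty_T(\B^{d/2+s})$ and $\nabla u\in L^\infty_T(\B^{d/2})$. Unless stated otherwise, constants depend only on $d$, $s$ and the density bounds $m,M$ below.

\subsection{Main results}

\begin{theorem}\label{main}
Let $d\ge1$, $0<s<1$ and $0<m\le M$. There is $\delta_0=\delta_0(d,s,m,M)>0$ such that, if
\begin{equation}\label{data}
m\le\rho_0\le M,\qquad \cE_0:=\|\nabla\rho_0\|_{\B^{d/2+s-1}}+\|\nabla u_0\|_{\B^{d/2}}\le\delta_0,
\end{equation}
then \eqref{sys0} has a unique global strong solution. For all $t\ge0$,
\begin{equation}\label{est}
\frac m2\le\rho\le2M,\qquad (1+t)^{\frac1{2s}}\|\nabla\rho(t)\|_{\B^{d/2+s-1}}+(1+t)\|\nabla u(t)\|_{\B^{d/2}}\le C.
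\end{equation}
If in addition
\begin{equation}\label{class}
\|u\|_{L^\infty}+\sum_{j\le0}\|\K\Delta_j\rho\|_{L^\infty}
\end{equation}
is finite at $t=0$, then it is locally bounded in time. In that case the unnormalized system \eqref{sys} also has a unique global strong solution with \eqref{class} locally bounded, and it satisfies \eqref{est}.
\end{theorem}

\begin{remark}
For every $p\in[1,\infty]$, Bernstein's inequality shows that the left side of \eqref{old} controls $\|\rho_0-\bar\rho\|_{L^\infty}$, $\cE_0$ and \eqref{class}. So Theorem \ref{main} covers the data of \cite{CSX}, with no restriction on $p$. It also covers $\rho_0=g(x/L)$, $u_0=0$, for any $g\in C_b^\infty$ with $\inf g>0$ and $L$ large. Here $g$ may be periodic, almost periodic, or a front between two different states. The velocity may grow linearly at infinity.
\end{remark}

\begin{cor}\label{cor}
Let $m\le\rho_0\le M$, $\rho_0\in\B^{d/2+s}$ and $\nabla u_0\in\B^{d/2}$. Then \eqref{ER}, with the force understood up to a function of time, has a global strong solution, unique up to a change of frame, provided that
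\[
\lambda\ge C(d,s,m,M)\big(\sqrt\kappa\,\|\rho_0\|_{\B^{d/2+s}}+\|\nabla u_0\|_{\B^{d/2}}\big).
\]
\end{cor}

\begin{remark}
The smallness in \eqref{data} cannot be dropped. The data $\rho_0=1$, $u_0=-Ax$ give the solution $\rho=J^{-d}$, $u=(\dot J/J)x$ with $J=1-A(1-e^{-t})$, which blows up if $A>1$. The index $d/2+1$ is the lowest at which this scale of spaces contains only Lipschitz velocities. We do not prove ill-posedness below it.
\end{remark}

Our second result needs no further smallness.

\begin{theorem}\label{decay}
Let $(\rho,u)$ be the solution of Theorem \ref{main}, let $1\le p\le\infty$ and $\bar\rho\in[m,M]$, and assume that
$\cX_p:=\|\rho_0-\bar\rho\|_{\B_p^{d/2+s}}+\|\nabla u_0\|_{\B_p^{d/2}}<\infty$.
Then for all $t\ge0$ and $\tau>0$,
\begin{align}
\|\rho-\bar\rho\|_{L^p}+(1+t)\|\nabla u\|_{L^p}&\le C\cX_p,\label{d1}\\
\|\rho\|^\ell_{\dot B^\tau_{p,1}}+(1+t)\|\nabla u\|^\ell_{\dot B^\tau_{p,1}}&\le C_\tau\cX_p(1+t)^{-\frac\tau{2s}},\label{d2}\\
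\|\rho\|^h_{\B_p^{d/2+s}}+\|\nabla u\|^h_{\B_p^{d/2}}&\le C_\tau\cX_p(1+t)^{-\tau}.\label{d3}
\end{align}
\end{theorem}

\begin{remark}
The case $p=\infty$ always applies, and it gives bounds that are linear in the data. For $p\le q\le\infty$, Bernstein's inequality gives $\|\rho-\bar\rho\|_{L^q}\lesssim\cX_p(1+t)^{-\frac d{2s}(\frac1p-\frac1q)}$, as for $e^{-t\Lambda^{2s}}$. The rates of \cite[Theorem 1.2]{CSX} stop improving at the order $d/p-1$. For Schwartz perturbations of nonzero mass they give at best $t^{-(d-1)/2s}$ in $L^\infty$, where we obtain $t^{-d/2s}$. On the other hand, we do not recover the propagation of low-frequency Besov norms proved in \cite{CSX}.
\end{remark}

\subsection{Strategies}
The usual energy method needs $\nabla u\in L^1_tL^\infty$ and $\rho$ close to a constant. Neither is available here. Instead we show that at time $t$ the density oscillates little below a length $1/\nu(t)\sim(1+t)^{1/2s}$.

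First, a single hypocoercive energy, localized in frequency and in space, shows that all frequencies above $\nu$ are damped. Symmetrizers of this type appear in \cite{CJe,CJ1,CSX}, and uniformly local spaces were used for water waves in \cite{ABZ}. Our remainders are handled by the identity of Constantin, E and Titi \cite{CET}, which needs only a H\"older bound on $\rho$.

Second, the effective velocity $z=u+\K\rho$ of \cite{CSX} (see also \cite{CD}) shows that $\rho^\ell$ solves \eqref{fpm} up to an error that is integrable in time. The maximum principle then preserves the bounds on $\rho$.

Third, a two-point maximum principle shows that a H\"older seminorm of $\rho^\ell$ decays, whatever the ratio $M/m$. This closes the argument. The method goes back to Kiselev, Nazarov and Volberg \cite{KNV}. It was applied in \cite{DKRT} to a one-dimensional equation containing \eqref{fpm}, and the use of a small H\"older exponent is as in \cite{CTV}.

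Uniqueness combines a weighted modulated energy (compare \cite{Ser}) with an interpolation between flows in the spirit of Loeper \cite{Loe}.

Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s2}, and Theorem \ref{decay} in Section \ref{s3}. The Appendix contains the auxiliary lemmas.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{A priori estimates}
In this subsection $(\rho,u)$ is a smooth solution of \eqref{sys} on $[0,T]$, periodic in space. The $L^p$ norms are taken over one period cell. No constant depends on the period, on $T$ or on $p$. The exponent $\gamma\in(0,s]$ is the one given by Lemma \ref{two} below, and depends only on $d,s,m,M$. Put
\[
r=\rho^\ell,\qquad U_p=\|\nabla u\|_{L^p},\qquad U=U_\infty,\qquad H=[\rho]_\gamma+[\rho]_s.
\]

\begin{proposition}\label{apriori}
There are $\delta_1,\nu_0,\e_2>0$ with the following property. Let $\nu(t)=(\nu_0^{-2s}+2s\e_2t)^{-1/2s}$. If $m\le\rho_0\le M$ and $\cE_0\le\delta_1$, then \eqref{est} holds on $[0,T]$, and
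\[
m/2\le r\le2M,\qquad H\le C\nu^\gamma,\qquad\|\nabla u+\nabla\K r\|_{L^\infty}\le C\nu^{2s+\gamma}.
\]
\end{proposition}

In Lemmas \ref{block}--\ref{smooth} we assume that $m/2\le\rho\le2M$, and we fix $p\in[1,\infty]$. Differential inequalities hold for almost every $t$. We use repeatedly that $D_t\Psi+\mu\Psi\le G$, with $\Psi\ge0$ and $\mu$ constant, implies
\begin{equation}\label{Lp}
\tfrac d{dt}\|\Psi\|_{L^p}+\mu\|\Psi\|_{L^p}\le\|G\|_{L^p}+CU\|\Psi\|_{L^p}.
\end{equation}

\subsubsection{Localized energy analysis}
For $j\in\mathbb Z$, and a constant $R\ge1$ to be fixed below, let
\begin{gather*}
L_j=\max(1,2^{-j}),\qquad\beta_j=2^{sj_+},\qquad\phi_j(x)=\jb{x/(RL_j)}^{-d-1},\\
N_jf(x)=2^{jd/2}\|\phi_j(\cdot-x)f\|_{L^2(\R^d)},\qquad|f|_j=\|N_jf\|_{L^p},\\
a_j=|\Delta_j\rho|_j,\qquad b_j=|\Delta_j\nabla u|_j.
\end{gather*}
By Lemma \ref{norms}, $|\Delta_jf|_j\sim\|\Delta_jf\|_{L^p}$ for $j\le0$, and $|\Delta_jf|_j\sim2^{jd/2}\|\Delta_jf\|_{W_p}$ for $j\ge0$. With $o_j=HL_j^\gamma/\beta_j$, the definition of $H$ gives
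\begin{equation}\label{osc}
|\delta_y\rho|\le o_j\jb{2^jy}.
\end{equation}
If $P$ is a convolution operator, then
\begin{equation}\label{loc}
D_tP\rho+\rho\dv Pu=-\cR(P),\qquad D_t\nabla Pu+\nabla Pu+\nabla\K P\rho=-\cR'(P),
\end{equation}
where the remainders are defined and estimated in Lemma \ref{comm}.

\begin{lemma}\label{block}
Let $\sigma\ge d+4$, $\theta\ge0$ and $w_j=L_j^{-\sigma}2^{\theta j_+}$. There is a Lipschitz function of time $\cL\sim\sum_jw_j(\beta_ja_j+b_j)$ such that
\begin{equation}\label{lyap}
\dot\cL+c\cD\le CU\cL+CH\sum_jw_jL_j^\gamma b_j,\qquad\cD:=\sum_jw_j(L_j^{-2s}\beta_ja_j+b_j).
\end{equation}
Moreover $\mathcal B=\sum_{j\le0}2^{j\sigma}b_j$ satisfies
\begin{equation}\label{Beq}
\dot{\mathcal B}+\mathcal B\le C\sum_{j\le0}2^{j(\sigma+2s)}a_j+CU\cL.
\end{equation}
Here $C$ may depend on $\sigma$ and $\theta$.
\end{lemma}

\begin{proof}
Fix $j$. Let $f=\Delta_j\rho$, $g=\Lambda^sf$, $v=\dv\Delta_ju$, and let $\Omega$ be the antisymmetric part of $\nabla\Delta_ju$. By \eqref{loc} and $\dv\K=-\Lambda^{2s}$,
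\[
D_tf+\rho v=F_1,\quad D_tg+\rho\Lambda^sv=F_2,\quad D_tv+v-\Lambda^sg=F_3,\quad D_t\Omega+\Omega=F_4.
\]
Lemma \ref{comm} shows that $F=(F_1,\dots,F_4)$ satisfies $|F|_j\lesssim G_j$, where
\[
G_j=\sum_{k\ge j-2}\Big(U\beta_j|\Delta_k\rho|_j+(U+HL_j^\gamma)|\Delta_k\nabla u|_j\Big).
\]
Consider the quadratic form
\[
Q=\frac{(f-\rho v)^2}{2\rho}+\frac\rho2v^2+g^2+|\Omega|^2\sim f^2+g^2+v^2+|\Omega|^2.
\]
Since $|D_t\rho|\lesssim U$, a direct computation gives
\begin{equation}\label{DQ}
D_tQ=-f\Lambda^sg-\rho v^2-2|\Omega|^2+2\rho(v\Lambda^sg-g\Lambda^sv)+O(UQ+\sqrt Q\,|F|).
\end{equation}
Let $\Phi=\phi_j^2(\cdot-x)$ and $E(t,x)=2^{jd}\int\Phi Q\,dy$. By Lemma \ref{norms}(i), uniformly in $R$,
\[
N_jg\sim2^{js}N_jf,\qquad\sqrt E\sim\beta_jN_j\Delta_j\rho+N_j\Delta_j\nabla u.
\]
Because $|y-x||\nabla\Phi(y)|\lesssim\Phi(y)$, we have
\begin{align*}
D_tE&=2^{jd}\int\Big(\Phi D_tQ+Q\big[\Phi\dv u+(u(y)-u(x))\cdot\nabla\Phi\big]\Big)dy\\
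&=2^{jd}\int\Phi D_tQ\,dy+O(UE).
\end{align*}

On $f$, $g$ and $v$, the operator $\Lambda^s$ acts by convolution with $2^{js}k_j$, where $k_j=2^{jd}k(2^j\cdot)$ and $k$ is an even Schwartz function. Hence
\[
\int\Phi\rho(v\Lambda^sg-g\Lambda^sv)=2^{js}\iint k_j(y')\big[(\Phi\rho)(y)-(\Phi\rho)(y-y')\big]v(y)g(y-y')\,dy\,dy'.
\]
To bound this we use \eqref{osc}, the inequality $2^{j(s-1)}\le L_j$, and
\[
|\Phi(y)-\Phi(y-y')|\lesssim\frac{|y'|}{RL_j}\jb{2^jy'}^{2d+2}\sqrt{\Phi(y)\Phi(y-y')}.
\]
The same argument applies to $\int\Phi(f\Lambda^sg-g\Lambda^sf)$. We obtain, with $C$ independent of $R$,
\begin{gather*}
2^{jd}\Big|\int\Phi\rho(v\Lambda^sg-g\Lambda^sv)\Big|\le C(R^{-1}+HL_j^\gamma)N_jv\,N_jg,\\
2^{jd}\int\Phi f\Lambda^sg\ge(1-CR^{-1})(N_jg)^2.
\end{gather*}
Fix $R$ so large that the terms with $R^{-1}$ are absorbed by the dissipation in \eqref{DQ}. Since $(N_jg)^2+(N_jv)^2+(N_j\Omega)^2\gtrsim L_j^{-2s}E$, we get
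\[
D_t\sqrt E+cL_j^{-2s}\sqrt E\lesssim U\sqrt E+HL_j^\gamma N_jv+N_jF.
\]
By \eqref{Lp}, $\frac d{dt}\|\sqrt E\|_{L^p}+cL_j^{-2s}\|\sqrt E\|_{L^p}\lesssim G_j$.

For $j\le0$, the same computation with $|\Delta_j\nabla u|^2$ in place of $Q$, using only the second equation of \eqref{loc}, gives
\begin{equation}\label{bj}
\dot b_j+b_j\lesssim2^{2sj}a_j+U\sum_{k\ge j-2}|\Delta_k\nabla u|_j.
\end{equation}
So for a small $c'>0$, the quantity $e_j=\|\sqrt E\|_{L^p}+c'\mathbf 1_{j\le0}b_j\sim\beta_ja_j+b_j$ satisfies
\[
\dot e_j+c(L_j^{-2s}\beta_ja_j+b_j)\lesssim G_j.
\]
Set $\cL=\sum w_je_j$. The sequences $w_jL_j^d$, $w_jL_j^d\beta_j$ and $w_jL_j^{d+\gamma}$ are nondecreasing. Thus Lemma \ref{norms}(iii) gives
\[
w_jG_j\lesssim\sum_{k\ge j-2}2^{(j-k)d/2}w_k\big(U\beta_ka_k+(U+HL_k^\gamma)b_k\big).
\]
Summing over $j$ proves \eqref{lyap}. Summing \eqref{bj} in the same way proves \eqref{Beq}.
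\end{proof}

From now on $\theta=0$, unless stated otherwise.

\subsubsection{Low-frequency analysis}
Let $z=u+\K\rho$ and $Z=\|\nabla z^\ell\|_{L^p}$.

\begin{lemma}\label{low}
We have
\begin{gather}
D_tr+\rho\Lambda^{2s}r=h,\qquad\|h\|_{L^p}\lesssim Z+HU_p,\label{req}\\
\|\nabla u+\nabla\K r\|_{L^p}\lesssim Z+\cL,\qquad U_p\lesssim Z+\cL+\sum_{j\le0}2^{2sj}a_j,\label{Ueq}\\
\dot Z+Z\lesssim UZ+(U+H)U_p+\sum_{j\le0}2^{2sj}b_j.\label{Zeq}
\end{gather}
\end{lemma}

\begin{proof}
Take $P=S_1$ in \eqref{loc} and use $\dv u^\ell=\dv z^\ell+\Lambda^{2s}r$. This gives $h=-\rho\dv z^\ell-\cR(S_1)$, and \eqref{req} follows from \eqref{crude}. The identity $\nabla u+\nabla\K r=\nabla z^\ell+\nabla u^h$ gives \eqref{Ueq}. Finally,
\[
D_t\nabla z^\ell+\nabla z^\ell=-\cR'(S_1)+\sum_{j\le0}D_t\nabla\K\Delta_j\rho.
\]
By \eqref{loc} and \eqref{crude}, $\|D_t\nabla\K\Delta_j\rho\|_{L^p}\lesssim2^{2sj}(b_j+2^{-j\gamma}HU_p)$. Since $\gamma<2s$, \eqref{Zeq} follows from \eqref{Lp}.
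\end{proof}

The next lemma shows that the frequencies below $\nu$ control all the others.

\begin{lemma}\label{smooth}
For each $\sigma\ge d+4$ there is $\e=\e(\sigma)\in(0,1)$ with the following property. Suppose that a positive $C^1$ function $\nu$ and a constant $A$ satisfy, on $[t_0,T]$,
\begin{gather}
\nu^\gamma\le\e,\qquad|\dot\nu|\le\e\nu^{1+2s},\qquad U\le\e\nu^{2s},\qquad H\le\e\nu^\gamma,\label{hyp}\\
\|\Delta_j\rho\|_{L^p}\le A(2^{-j}\nu)^\gamma\quad\text{whenever }2^j\le\nu.\notag
\end{gather}
Then $X=\nu^{-\sigma}\cL$ and $Y=\nu^{-2s-\gamma}Z$ satisfy
\[
X+Y+\nu^{-2s}U_p\le C_\sigma\big(A+X(t_0)+Y(t_0)\big)\quad\text{on }[t_0,T].
\]
\end{lemma}

\begin{proof}
We have $b_j\lesssim U_p$ for $j\le0$. Splitting the sums at $2^j=\nu$, and using \eqref{Ueq} for the last bound, we find
\begin{gather*}
\nu^{2s}\cL\lesssim\cD+\nu^{\sigma+2s}(A+U_p),\qquad\sum_jw_jL_j^\gamma b_j\lesssim\nu^{-\gamma}\cD+\nu^{\sigma-\gamma}U_p,\\
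U_p\lesssim\nu^{2s}(A+X+\e Y).
\end{gather*}
Insert these bounds in \eqref{lyap}, and note that $\nu^{2s}\le\e$. For small $\e$ we get first $\dot X+c\nu^{2s}X\lesssim\nu^{2s}A+\e U_p$, and then
\[
\dot X+c\nu^{2s}X\lesssim\nu^{2s}(A+\e Y).
\]
Splitting at $2^j=\nu^{1/2}$ instead gives
\[
\sum_{j\le0}2^{2sj}b_j\lesssim\nu^sU_p+\nu^{s+\sigma/2}X.
\]
As $\gamma\le s$ and $\sigma/2\ge s+\gamma$, \eqref{Zeq} yields $\dot Y+\frac12Y\lesssim A+X$ for small $\e$. Hence
\[
\sup X\le X(t_0)+C(A+\e\sup Y),\qquad\sup Y\le Y(t_0)+C(A+\sup X),
\]
and the lemma follows for small $\e$.
\end{proof}

\subsubsection{H\"older estimate}
The next lemma does not involve the solution.

\begin{lemma}\label{two}
There are $\gamma\in(0,s]$ and $c_0>0$, depending only on $d,s,m,M$, with the following property. Let $f$ be smooth and periodic, let $\xi=|x-y|>0$, and suppose that
\[
\omega:=f(x)-f(y)=[f]_\gamma\,\xi^\gamma\in(0,2M].
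\]
Then, for all $\alpha_1,\alpha_2\in[m/2,2M]$,
\begin{equation}\label{twoeq}
\frac{\alpha_1\Lambda^{2s}f(x)-\alpha_2\Lambda^{2s}f(y)}{\omega}-\gamma\frac{|\K f(x)-\K f(y)|}{\xi}\ge c_0\xi^{-2s}.
\end{equation}
\end{lemma}

\begin{proof}
Here $c_1,c_2,C$ depend only on $d$ and $s$. By scaling we may take $\xi=1$. The function $\psi=(f-f(y))/\omega$ satisfies
\[
\psi^-(w):=1-|w-x|^\gamma\le\psi(w)\le|w-y|^\gamma=:\psi^+(w).
\]
It touches $\psi^+$ at $x$ and $\psi^-$ at $y$. So the nonnegative integrals
\[
I_1=\int\frac{\psi^+-\psi}{|w-x|^{d+2s}}\,dw,\qquad I_2=\int\frac{\psi-\psi^-}{|w-y|^{d+2s}}\,dw
\]
are finite. Where $|w-x|\ge2$ we have $\psi^+-\psi^-\ge1$ and $|w-y|\le\frac32|w-x|$. Hence $I:=I_1+I_2\ge1/C$, uniformly in $\gamma$.

On $B(x,1/2)$ we have $|\nabla^2\psi^+|\le C\gamma$. Everywhere, $|1-\psi^+(w)|\le\gamma\big|\log|w-y|\big|\jb{w-y}^s$. Thus $|\Lambda^{2s}\psi^+(x)|\le C\gamma$, and likewise $|\Lambda^{2s}\psi^-(y)|\le C\gamma$. The singular integral formula for $\Lambda^{2s}$ now gives
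\[
\Lambda^{2s}\psi(x)\ge c_1I_1-C\gamma,\qquad-\Lambda^{2s}\psi(y)\ge c_1I_2-C\gamma,\qquad c_1>0.
\]

For the drift we use the odd kernel $k(w)=w|w|^{-d-2s}$ and the formula
\[
\K\psi(x)-\K\psi(y)=c_2\,\mathrm{p.v.}\!\int\big(k(x-w)-k(y-w)\big)\psi(w)\,dw.
\]
On $B(x,1/2)$ we have $|\psi(w)-\psi(x)|\le(\psi^+-\psi)(w)+C|w-x|$. Since $k$ is odd,
\[
\Big|\mathrm{p.v.}\!\int_{B(x,1/2)}k(x-w)\psi(w)\,dw\Big|\le I_1+C.
\]
In the same way, $k(y-w)$ contributes at most $I_2+C$ on $B(y,1/2)$. The rest of the kernel is $O(\jb{w-y}^{-d-2s})$, and $|\psi(w)|\le\jb{w-y}^s$. Therefore $|\K\psi(x)-\K\psi(y)|\le C(1+I)$.

Since $\omega\le2M$, the left side of \eqref{twoeq} is at least $\frac12c_1mI-CM\gamma(1+I)$. As $I\ge1/C$, it suffices to take $\gamma$ to be a small multiple of $m/M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $p=\infty$, $\sigma=d+4$ and $\e=\e(d+4)$. We choose the small constants $\e_1$, $\e_2$, $\nu_0$, $\delta_1$ in this order, with $\e_2\le\e$, $\nu_0^\gamma\le\e$ and $\nu_0\le1/2$. The constants $C$ below do not depend on them. Note that $\dot\nu=-\e_2\nu^{1+2s}$. Consider the conditions
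\begin{equation}\label{boot}
m/2\le\rho\le2M,\qquad U\le\e\nu^{2s},\qquad H\le\e\nu^\gamma,\qquad[r]_\gamma\le\e_1\nu^\gamma.
\end{equation}
Interpolation between $\rho_0\le M$ and $\|\nabla r(0)\|_{L^\infty}\le\cE_0$ gives $[r(0)]_\gamma\lesssim\cE_0^\gamma$. It follows that $\cL+Z+U+H\lesssim\cE_0^\gamma$ at $t=0$. So for small $\delta_1$, \eqref{boot} holds strictly at $t=0$, and $X(0)+Y(0)\le\e_1$. Suppose that \eqref{boot} holds on $[0,t_1]$ with $t_1>0$. We show that all its inequalities are strict at $t_1$.

\emph{Bounds on $U$ and $H$.} For $2^j\le\nu$ we have $\Delta_j\rho=\Delta_jr$, so Lemma \ref{smooth} applies with $A=C\e_1$. Also $H\lesssim[r]_\gamma+\cL$, because $r$ has bounded spectrum. With Lemma \ref{low} we obtain
\begin{equation}\label{out}
\begin{gathered}
\cL\le C\e_1\nu^\sigma,\qquad U\le C\e_1\nu^{2s},\qquad H\le C\e_1\nu^\gamma,\\
\|h\|_{L^\infty}+\|\nabla u+\nabla\K r\|_{L^\infty}\le C\e_1\nu^{2s+\gamma}.
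\end{gathered}
\end{equation}
Fix $\e_1\le\min(1,2M)$ with $C\e_1<\e$.

\emph{Bounds on $\rho$.} We have $\int_0^\infty\nu^{2s+\gamma}dt=\nu_0^\gamma/(\gamma\e_2)$ and $\|\rho-r\|_{L^\infty}\lesssim\cL$. By the maximum principle for \eqref{req}, both $r$ and $\rho$ stay within $C\nu_0^\gamma/\e_2$ of $[m,M]$. If $\nu_0$ is small in terms of $\e_2$, they stay in $[3m/4,3M/2]$.

\emph{Bound on $[r]_\gamma$.} Suppose that $[r(t_1)]_\gamma=\e_1\nu(t_1)^\gamma$. The seminorm is attained at a pair $x\ne y$. With $\xi=|x-y|$ we have $\omega=r(x)-r(y)=\e_1(\nu\xi)^\gamma\le2M$. Hence $\nu\xi\le K:=(2M/\e_1)^{1/\gamma}$, and $K\ge1$. Let $x(t)$ and $y(t)$ be the trajectories of $u$ through $x$ and $y$ at time $t_1$. The function
\[
q(t)=\log\frac{r(t,x(t))-r(t,y(t))}{(\nu(t)|x(t)-y(t)|)^\gamma}
\]
is at most $\log\e_1$ for $t\le t_1$ close to $t_1$, with equality at $t_1$. So $\dot q(t_1)\ge0$. On the other hand, \eqref{req}, \eqref{out} and Lemma \ref{two} give
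\begin{align*}
\dot q(t_1)&\le-c_0\xi^{-2s}+2\omega^{-1}\|h\|_{L^\infty}+C\|\nabla u+\nabla\K r\|_{L^\infty}+\e_2\nu^{2s}\\
&\le\xi^{-2s}\big(-c_0+(C\nu_0^\gamma+\e_2)K^{2s}\big).
\end{align*}
This is negative if $\e_2$ and $\nu_0$ are small in terms of $K$, which is a contradiction.

By continuity, \eqref{boot} and \eqref{out} hold on $[0,T]$. For $j\le0$ they give $\|\Delta_j\rho\|_{L^\infty}\lesssim\min\{(2^{-j}\nu)^\gamma,(2^{-j}\nu)^\sigma\}$, so $\|\nabla r\|_{L^\infty}\lesssim\nu$. The high frequencies are bounded by $C\cL$. Since $\nu\sim(1+t)^{-1/2s}$, \eqref{est} follows.
\end{proof}

\subsection{Proof of global existence and uniqueness}\label{ex}\

\emph{Step 1: smooth periodic data.} Let the data be smooth and periodic, with $m\le\rho_0\le M$ and $\cE_0\le\delta_1$. Lemma \ref{local} gives a local smooth solution, to which Proposition \ref{apriori} applies. For every $\theta\ge0$ and $p=\infty$, \eqref{lyap} implies $\dot\cL\lesssim U\cL+H(U+\cL)$. So all derivatives of $\rho$ and $u$ are bounded on bounded time intervals. So is $u$ itself, by its equation. Hence the solution is global.

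\emph{Step 2: approximation.} Assume \eqref{data}. Fix $\bar\rho\in[m,M]$, let $\chi_n=\chi(\cdot/n)$, and let $c_n$ be the mean of $u_0^\ell$ on $B(0,2n)$. Mollify
\[
\bar\rho+\chi_n(\rho_0-\bar\rho)\qquad\text{and}\qquad c_n+\chi_n(u_0-c_n)
\]
with a nonnegative kernel supported in $B(0,1/n)$, and extend the results with period $10n$. The data $(\rho_0^n,u_0^n)$ so obtained converge locally uniformly to $(\rho_0,u_0)$, and $m\le\rho_0^n\le M$. We claim that
\begin{equation}\label{approx}
\cE_0^n\le C(\cE_0+1/n),\qquad\cX_p^n\le C\cX_p.
\end{equation}
For $\tau>0$, $\B_p^\tau$ is a real interpolation space between $W_p$ and a Sobolev space built on $W_p$. So cutting off, mollifying and periodizing are uniformly bounded on it. This handles $\rho_0^h$ and $u_0^h$, and also $\rho_0-\bar\rho$ in $\cX_p$. Each derivative of positive order of $\chi_n(\rho_0^\ell-\bar\rho)$ is $O(\cE_0+1/n)$. By Poincar\'e's inequality on $B(0,2n)$, each derivative of positive order of $\chi_n(u_0^\ell-c_n)$ is bounded in $L^p$ by $C\|\nabla u_0^\ell\|_{L^p}$, for $1\le p\le\infty$. This proves \eqref{approx}.

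If $\delta_0$ is small and $n$ is large, Step 1 gives global solutions $(\rho^n,u^n)$ satisfying \eqref{est}. After a change of frame \eqref{frame}, which preserves these bounds, they solve \eqref{sys0}. The momentum equation at $x=0$ and Gronwall's lemma bound $u^n(t,0)$. Hence $|u^n|+|\partial_tu^n|\le C_T\jb x$ on $[0,T]$. The densities are uniformly $C^s$ in $x$ and uniformly Lipschitz along trajectories. So a subsequence converges locally uniformly. The force converges block by block, with uniformly summable bounds, and \eqref{est} passes to the limit by Fatou's lemma. The limit is a global strong solution.

\emph{Step 3: uniqueness.} Let $(\rho^i,u^i)$, $i=1,2$, be strong solutions with the same data. In this step constants depend on the two solutions. It suffices to work on an interval so short that the flows $X^i$ satisfy $|\nabla X^i-I|\le1/2$. Set
\[
\phi=\jb x^{-d/2-1-s},\quad\varrho=\phi(\rho^1-\rho^2),\quad v=\phi(u^1-u^2),\quad\mathcal J=\jb D^{2s-2}.
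\]
Since $\jb x\phi\in L^2$, we have $\varrho\in H^s$, $\jb x\varrho\in L^2$ and $v\in H^1$, uniformly in time. The equations are
\begin{align*}
\partial_t\varrho+\dv(\varrho u^2)+\dv(\rho^1v)&=(u^2\cdot\nabla\log\phi)\varrho+\rho^1v\cdot\nabla\log\phi,\\
\partial_tv+u^1\cdot\nabla v+\nabla\mathcal J\varrho&=(u^1\cdot\nabla\log\phi-1)v-v\cdot\nabla u^2-\mathcal A\varrho-\phi\,\cG(\rho^1-\rho^2),
\end{align*}
where $\mathcal A=\phi\K(1-S_1)\phi^{-1}-\nabla\mathcal J$. By symbolic calculus $\mathcal A$ is a pseudodifferential operator of order $2s-2$, so it maps $H^{s-1}$ to $L^2$. The functions $u^i\cdot\nabla\log\phi$ are bounded and Lipschitz, so they are multipliers on $H^{s-1}$.

Let $\mathcal Y=\|\varrho\|_{H^{s-1}}^2+\int\rho^1|v|^2$. Test the two equations with $\mathcal J\varrho\in H^1$ and $\rho^1v$. The terms containing $\dv(\rho^1v)$ and $\nabla\mathcal J\varrho$ cancel. Lemma \ref{transport}, applied with $\psi=\mathcal J\varrho$, $\tau=1-s$ and the uniformly Lipschitz fields $\chi_nu^2$, gives $|\int\varrho\,u^2\cdot\nabla\mathcal J\varrho|\lesssim\mathcal Y$ as $n\to\infty$. Thus
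\[
\dot{\mathcal Y}\lesssim\mathcal Y+\sqrt{\mathcal Y}\,\|\phi\,\cG(\rho^1-\rho^2)\|_{L^2}.
\]
To bound the last norm, put $\zeta=X^1-X^2$ and $X_\vartheta=X^2+\vartheta\zeta$ for $0\le\vartheta\le1$. These maps are uniformly bi-Lipschitz, and $\jb{X_\vartheta(y)}\sim\jb y$. Since $\rho^i=X^i_\#\rho_0$,
\[
\rho^1-\rho^2=-\dv V,\qquad V=\int_0^1(X_\vartheta)_\#(\rho_0\zeta)\,d\vartheta.
\]
Also $|\dot\zeta|\lesssim|\zeta|+|u^1-u^2|\circ X^1$. By Lemma \ref{far} and Gronwall's lemma,
\[
\|\phi\,\cG(\rho^1-\rho^2)\|_{L^2}\lesssim\|\phi V\|_{L^2}\lesssim\|\phi\zeta\|_{L^2}\lesssim\int_0^t\sqrt{\mathcal Y}.
\]
As $\mathcal Y(0)=0$, we conclude that $\mathcal Y\equiv0$.

\emph{Step 4: the unnormalized force.} Suppose that \eqref{class} is finite at $t=0$. Then $u_0$ and $\cG\rho_0$ are bounded. By Lemma \ref{far},
\[
\partial_t\cG\rho=-\cT(\rho u),\qquad\partial_tu=-u\cdot\nabla u-u-\K\rho^h-\cG\rho.
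\]
Gronwall's lemma and Lemma \ref{far} bound $\|\jb{x/n}^{-1}(u,\cG\rho)\|_{L^\infty}$ on $[0,T]$, uniformly in $n$. So $u$ is bounded there. Then $\|\partial_t\K\Delta_j\rho\|_{L^\infty}\lesssim2^{2sj}\|\rho u\|_{L^\infty}$, and \eqref{class} is bounded.

It follows that $\K\rho=\K_0\rho+c(t)$ with $c$ locally bounded. The pair \eqref{frame} solves \eqref{sys} exactly when $\ddot x_*+\dot x_*=c$. Conversely, every strong solution of \eqref{sys} with \eqref{class} locally bounded differs from the solution of \eqref{sys0} by a change of frame, by Step 3. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\|\rho_0\|_{\B^{d/2+s}}\gtrsim m$, we may assume that $\mu\ge1$ in \eqref{scale}. The rescaled data satisfy $\tilde\rho_0=\rho_0(\cdot/\mu)$ and $\nabla\tilde u_0=\lambda^{-1}(\nabla u_0)(\cdot/\mu)$. The dilation shifts the dyadic index by $\log_2\mu+O(1)$, and $\|f(\cdot/\mu)\|_{W_\infty}\le\mu^{d/2}\|f\|_{W_\infty}$. Also $\|\nabla\tilde\rho_0^\ell\|_{L^\infty}\lesssim[\tilde\rho_0]_s=\mu^{-s}[\rho_0]_s$. Hence
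\[
\tilde\cE_0\lesssim\mu^{-s}\|\rho_0\|_{\B^{d/2+s}}+\lambda^{-1}\|\nabla u_0\|_{\B^{d/2}}.
\]
As $\mu^{-s}=\sqrt\kappa/\lambda$, Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{s3}

By \eqref{approx}, uniqueness and Fatou's lemma, it is enough to treat the smooth periodic solutions of Subsection \ref{ex}. Let $\nu$ be as in Proposition \ref{apriori}. By \eqref{boot}, condition \eqref{hyp} holds on $[0,\infty)$ for $\sigma=d+4$. We write $\cL_\sigma$ to show the dependence on $\sigma$.

\subsection{The evolution of the $L^p$ norm}

\begin{proposition}\label{Lpprop}
For all $t\ge0$,
\[
\|r-\bar\rho\|_{L^p}+\nu^{-d-4}\cL_{d+4}+\nu^{-2s}U_p+\nu^{-2s-\gamma}Z\lesssim\cX_p.
\]
\end{proposition}

\begin{proof}
Let $N=\|r-\bar\rho\|_{L^p}$ and $N^*(t)=\cX_p+\sup_{[0,t]}N$. At $t=0$ we have $N+\cL_{d+4}+Z\lesssim\cX_p$. By Lemma \ref{smooth} on $[0,t]$ with $A=CN^*(t)$, the last three terms in the statement are $O(N^*)$. It remains to bound $N$.

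Rewrite \eqref{req} as $D_tr+r\Lambda^{2s}r=h'$, where $h'=h-\rho^h\Lambda^{2s}r$. Then $\|h'\|_{L^p}\lesssim\nu^{2s+\gamma}N^*$. For $1<p<\infty$ and $\Theta(r)=|r-\bar\rho|^p$,
\[
\frac d{dt}\int\Theta(r)=\int\Theta(r)(\dv u-\Lambda^{2s}r)-\int\big(r\Theta'(r)-\Theta(r)\big)\Lambda^{2s}r+\int\Theta'(r)h'.
\]
Since $\Theta$ is convex, $r\Theta'-\Theta$ is nondecreasing for $r>0$. So the second integral on the right is nonnegative. By Proposition \ref{apriori}, $|\dv u-\Lambda^{2s}r|\lesssim\nu^{2s+\gamma}$. Therefore
\[
N(t)\le N(0)+\int_0^t\big(C\nu^{2s+\gamma}N+\|h'\|_{L^p}\big).
\]
On the torus this inequality extends to $p=1$ and $p=\infty$ by continuity in $p$. Since $\nu^{2s+\gamma}$ is integrable, Gronwall's lemma gives $N^*\lesssim\cX_p$.
\end{proof}

This proves \eqref{d1}. It also shows that $\|\Delta_j\rho\|_{L^p}\lesssim\cX_p$ for all $j$.

\subsection{Time-decay estimates}
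Fix $\sigma\ge d+4$. Choose $\Gamma$ large, and then $t_0$ large, both depending on $\sigma$. Then $\Gamma\nu$ satisfies \eqref{hyp} with $\e=\e(\sigma)$ on $[t_0,\infty)$. On $[0,t_0]$ we have $\cL_\sigma\lesssim\cL_{d+4}\lesssim\cX_p$ and $Z\lesssim\cX_p$. Lemma \ref{smooth} with $A=C\cX_p$ gives
\[
\cL_\sigma(t)\le C_\sigma\cX_p\,\nu(t)^\sigma,\qquad t\ge0.
\]
Since $\sigma$ is arbitrary, this proves \eqref{d3}. By \eqref{Beq},
\[
\dot{\mathcal B}+\mathcal B\lesssim\cL_{\sigma+2s}+U\cL_\sigma\lesssim\cX_p\nu^{\sigma+2s},
\]
so $\mathcal B\le C_\sigma\cX_p\nu^{\sigma+2s}$. Together with Proposition \ref{Lpprop}, we obtain for $j\le0$
\[
\|\Delta_j\rho\|_{L^p}+\nu^{-2s}\|\Delta_j\nabla u\|_{L^p}\le C_\sigma\cX_p\min\{1,(2^{-j}\nu)^\sigma\}.
\]
Take $\sigma>\tau$, multiply by $2^{j\tau}$ and sum over $j\le0$. This gives \eqref{d2} and completes the proof.\qed

\section{Appendix}

Throughout, $k_j=2^{jd}k(2^j\cdot)$ for a Schwartz function $k$. The first lemma collects the properties of the local norms.

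\begin{lemma}\label{norms}
The norm $|\cdot|_j$ is translation invariant, and the following hold.
\begin{itemize}
\item[(i)] $N_j(k_j*f)\lesssim N_jf$, uniformly in $j$ and $R$.
\item[(ii)] $\|\Delta_jf\|_{L^p}\lesssim|\Delta_jf|_j$ for all $j$, with equivalence for $j\le0$. For $j\ge0$, $|f|_j\sim2^{jd/2}\|f\|_{W_p}$.
\item[(iii)] If $l\ge j-2$, then $|f|_j\lesssim2^{(j-l)d/2}(L_j/L_l)^d|f|_l$.
\end{itemize}
The constants in {\rm(ii)} and {\rm(iii)} may depend on $R$.
\end{lemma}

\begin{proof}
We have $\phi_j(x)\lesssim\jb{2^jy}^{d+1}\phi_j(x-y)$. Minkowski's inequality then gives (i).

For (ii), write $\Delta_jf=k_j*\Delta_jf$ with a suitable $k$. The Cauchy--Schwarz inequality gives $|\Delta_jf|\lesssim N_j\Delta_jf$ pointwise. For $j\le0$, Minkowski's inequality gives $N_j\Delta_jf\lesssim2^{jd}\phi_j*|\Delta_jf|$, and we conclude by Young's inequality. For $j\ge0$, use $\mathbf 1_{B(0,1)}\lesssim\phi_0\lesssim\phi_0*\mathbf 1_{B(0,1)}$ in the same way.

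For (iii), $L_l\le4L_j$ implies $\phi_j\lesssim L_l^{-d}\phi_j*\phi_l$. Apply Minkowski's and Young's inequalities, with $\|\phi_j\|_{L^1}\sim L_j^d$.
\end{proof}

If $P$ has the kernel $k$, the remainders in \eqref{loc} are
\begin{align*}
\cR(P)&=P\dv(\rho u)-u\cdot\nabla P\rho-\rho\dv Pu=\int\nabla k(y)\cdot\delta_yu\;\delta_y\rho\,dy,\\
\cR'(P)&=[\nabla P,u\cdot\nabla]u=\int\nabla k(y)\otimes\big(\delta_yu\cdot\nabla u(\cdot-y)\big)\,dy.
\end{align*}

\begin{lemma}\label{comm}
Let $P_j$ have the kernel $k_j$, with $\hat k$ supported in $\{3/4\le|\xi|\le8/3\}$. Then
\begin{gather}
|\cR(P_j)|_j\lesssim\sum_{l\ge j-2}\big(U|\Delta_l\rho|_j+o_j|\Delta_l\nabla u|_j\big),\qquad|\cR'(P_j)|_j\lesssim U\sum_{l\ge j-2}|\Delta_l\nabla u|_j,\notag\\
\|\cR(P_j)\|_{L^p}\lesssim2^{-j\gamma}HU_p,\qquad\|\cR(S_1)\|_{L^p}\lesssim HU_p,\qquad\|\cR'(S_1)\|_{L^p}\lesssim UU_p.\label{crude}
\end{gather}
\end{lemma}

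\begin{proof}
The bounds \eqref{crude} follow from $\|\delta_yu\|_{L^p}\le|y|U_p$ and $|\delta_y\rho|\le H|y|^\gamma$.

For the others, split each function as $f'+f''$, with $f'=S_{j-2}f$ and $f''=\sum_{l\ge j-2}\Delta_lf$. Both remainders are bilinear. By the support of $\hat k$, they vanish when both arguments are replaced by their low parts.

In $\cR(P_j)$ there remain the pairs $(\rho'',u)$ and $(\rho',u'')$. For the first, $|\delta_yu|\le U|y|$ gives the bound $CU|\rho''|_j$. For the second, $\rho'$ satisfies \eqref{osc} up to a constant, which gives the bound $Co_j2^j|u''|_j$. By translation invariance, $2^j|u''|_j\lesssim\sum_{l\ge j-2}|\Delta_l\nabla u|_j$.

In $\cR'(P_j)$ there remain the products $\delta_yu\cdot\nabla u''$ and $\delta_yu''\cdot\nabla u'$. They contribute at most $CU|\nabla u''|_j$ and $CU2^j|u''|_j$.
\end{proof}

Next we treat the long-range part of the force. Let $\mathsf k$ be the kernel of $\nabla\K S_1$. A dyadic decomposition gives $|\mathsf k(x)|+\jb x|\nabla\mathsf k(x)|\lesssim\jb x^{-d-2s}$. Define
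\[
\cT V(x)=\int\big(\mathsf k(x-y)-\mathsf k(-y)\big)V(y)\,dy.
\]

\begin{lemma}\label{far}
If $|V|\lesssim\jb x$ and $\dv V$ is bounded, then $\cG\dv V=\cT V$. Moreover, with $\phi=\jb x^{-d/2-1-s}$ and uniformly in $n\ge1$,
\[
\|\phi\cT V\|_{L^2}\lesssim\|\phi V\|_{L^2},\qquad\|\jb{x/n}^{-1}\cT V\|_{L^\infty}\lesssim\|\jb{x/n}^{-1}V\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The identity holds for each dyadic block by integration by parts, and the blocks are absolutely summable.

In the region $|y|\ge2\jb x$, the kernel of $\cT$ is $O(\jb x|y|^{-d-2s-1})$. By the Cauchy--Schwarz inequality this region contributes at most $C\jb x\|\phi V\|_{L^2}$, and $\jb x\phi\in L^2$. In the region $|y|\le2\jb x$ we have $\phi(x)\lesssim\phi(y)$, so Young's inequality handles the term $\mathsf k(x-y)$. The term $\mathsf k(-y)$ contributes at most $C\jb x^{1-s}\|\phi V\|_{L^2}$. This proves the first bound.

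For the second, let $|V|\le\jb{y/n}$. The first region contributes at most $C(1+\jb x^{1-2s}/n)\lesssim\jb{x/n}$. In the second region, $\jb{y/n}\lesssim\jb{x/n}$ and $\mathsf k\in L^1$.
\end{proof}

The last two lemmas are standard. We include short proofs.

\begin{lemma}\label{transport}
Let $0<\tau<1$, $u\in W^{1,\infty}$ and $\psi\in H^{1+\tau}$. Then
\[
\Big|\int(u\cdot\nabla\psi)\jb D^{2\tau}\psi\Big|\lesssim\|\nabla u\|_{L^\infty}\|\psi\|^2_{H^\tau}.
\]
\end{lemma}

\begin{proof}
By density we may assume $\psi\in C_c^\infty$. We have $\jb\xi^{2\tau}=1+\int(1-\cos y\cdot\xi)G(y)\,dy$, where
\[
G(y)=c\int_0^\infty e^{-t-|y|^2/4t}\,t^{-1-\tau-d/2}\,dt,\qquad G+|y||\nabla G|\lesssim|y|^{-d-2\tau}.
\]
Integrating by parts, the integral in the statement equals $-\frac12\int\psi^2\dv u$ plus
\[
-\frac14\iint|\psi(x)-\psi(y)|^2\Big(G(x-y)(\dv u(x)+\dv u(y))+\nabla G(x-y)\cdot(u(x)-u(y))\Big)dx\,dy.
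\]
The bound follows.
\end{proof}

\begin{lemma}[compare \cite{CJe,CJ1}]\label{local}
For smooth periodic data with $\rho_0>0$, system \eqref{sys} has a local smooth solution. It can be continued as long as $\inf\rho$ stays bounded below and $(\rho,u)$ stays bounded in $H^{d+3}$.
\end{lemma}

\begin{proof}
Here constants may depend on the period. With $c=2\sqrt\rho$ the system reads
\[
D_tc+\tfrac c2\dv u=0,\qquad D_tu+u+\tfrac12\Lambda^{2s-2}(c\nabla c)=0.
\]
For $n\ge d+3$ let $E_n=\|(c,u)\|_{L^2}^2+\|\Lambda^{n+s-1}c\|_{L^2}^2+\|\Lambda^nu\|_{L^2}^2$. By the Kato--Ponce commutator estimate and $2s-2\le s-1$,
\[
\dot E_n=\int\Lambda^nu\cdot[\nabla\Lambda^{s-1},c]\Lambda^{n+s-1}c\,dx-2\|(u,\Lambda^nu)\|_{L^2}^2+O(E_{d+3}^{1/2}E_n)+O(E_n).
\]
The symbol $\xi|\xi|^{s-1}$ is Lipschitz on the dual lattice. So the commutator has $L^2$ operator norm at most $C\|\widehat{\nabla c}\|_{\ell^1}\lesssim E_{d+3}^{1/2}$. Thus $\dot E_n\le C_n(1+E_{d+3}^{1/2})E_n$. The Fourier--Galerkin approximations satisfy the same inequality, and compactness gives a smooth solution together with the continuation criterion. Positivity of $c$ is preserved along trajectories.
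\end{proof}

\end{document}
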